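\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Tb}{\mathbb T_\beta}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}

\begin{document}

\title{An elementary proof of the sharp phase transition\\ for random loop models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Betz, Ehlert, Lees and Roth that the random loop model on the $d$-ary tree has a locally sharp phase transition for every $d\ge3$. The computer enumeration in their argument is replaced by a single one-dimensional integral, which comes from an estimate for the time a loop spends at one vertex. The same estimate shows that infinite loops persist at all parameters above the critical one, which was known for $d\ge16$. We also obtain a short derivation of the expansion of the critical parameter in powers of $1/d$.
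\end{abstract}

\section{Introduction}\label{sec:intro}

Attach a copy of the circle $\Tb=\mathbb R/\beta\mathbb Z$ to each vertex of a graph, and place \emph{links} of two types, crosses and double bars, at random positions on the edges. A particle moves along the circles and jumps over every link that it meets, keeping its direction at a cross and reversing it at a double bar. Its trajectory is a \emph{loop}. One asks for which $\beta$ a loop can visit infinitely many vertices. An additional link may cut a loop as well as join two, so it is not even clear that these values of $\beta$ form an interval.

With crosses only, the loops encode the cycles of Harris' random stirring process \cite{Har}. Weighted versions represent quantum spin systems \cite{Toth,AN,Uel}; we consider only the unweighted model. For random stirring on $\mathbb Z^d$ at large $\beta$, see Elboim and Sly \cite{ES} and the recent preprint of Klippel \cite{Kli}.

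On the $d$-ary tree, Angel \cite{Ang} found infinite cycles in a bounded interval of parameters when $d\geq4$. Hammond found them for large $\beta$ \cite{Ham13} and proved that the transition is sharp for large $d$ \cite{Ham15}. Allowing both types of links, Bj\"ornberg and Ueltschi \cite{BU} located the transition to second order in $1/d$, and Hammond and Hegde \cite{HH} proved sharpness for $d\ge56$. Betz, Ehlert, Lees and Roth \cite{BELR} then proved sharpness in the window $\beta\le d^{-1/2}$ for all $d\ge3$. Combined with \cite{HH}, this gives sharpness on the whole half-line for $d\ge16$.

The proof in \cite{BELR} has two parts. First, the loop is renewed at edges with exactly one link. This yields a Galton--Watson process whose mean is a series with terms that increase in $\beta$. Second, one has to show that the process is supercritical at the end of the window. For $d=3,4$ this is done by a computer enumeration of the loop configurations on small trees, over all orderings and types of the links.

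We keep the first part, in a condensed form, and replace the second. We show that infinite loops occur as soon as
\begin{equation}\label{eq:lambda}
\lambda(\beta):=d\int_0^\beta(1+v)^{d-1}\e^{-(d+1)v}\dd v>1 .
\end{equation}
The idea is to measure a loop by the time it spends at the root and to follow it in \emph{both} directions. When a new branch is attached to the root, the loop survives up to the first new link in either direction. This gives two exponential waiting times, whatever the types of the links and whatever happens inside the branch. So no configurations have to be classified. Since $\lambda$ is increasing, one evaluation of \eqref{eq:lambda} also settles all larger $\beta$.

Let us make clear what is borrowed. Renewal at single links goes back to \cite{Ang}. The branching criterion, the series and its monotonicity up to $d^{-1/2}$ in Section \ref{sec:renewal} are due to \cite{BELR}; see \cite{KLM} for a version of the criterion on random trees. Recursive inequalities for the probability of reaching a given level appear in \cite{BU,BEL}, and the Poisson property of unexplored links is a basic tool in \cite{Ham13,HH}. The new ingredients are Lemma \ref{lem:time} and the weighted recursion in Proposition \ref{prop:infinite}, together with a small extension of the window for $d=3$. Apart from basic properties of Poisson processes, the only result that we use without proof is the extinction criterion for Galton--Watson processes.

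Section \ref{sec:results} contains the definitions and statements. Section \ref{sec:renewal} shows that there is at most one transition inside the window. Section \ref{sec:time} proves the criterion \eqref{eq:lambda} and completes the proof of the main theorem. Section \ref{sec:expansion}, which is not needed for that theorem, treats the expansion of the critical parameter.

\section{Main results}\label{sec:results}

Let $T$ be the tree with root $r$ in which every vertex has $d$ children. The \emph{level} of a vertex is its distance from $r$. Fix $\beta>0$ and $u\in[0,1]$. The links on the edges of $T$ are given by independent Poisson processes of rate one on $\Tb$. Each link is, independently, a cross with probability $u$ and a double bar otherwise. Almost surely, all links have distinct nonzero positions.

The links on the edges at a vertex $x$ cut the \emph{pole} $\{x\}\times\Tb$ into finitely many arcs. A link at position $t$ on $\{x,y\}$ glues the four adjacent ends of arcs in two pairs: it glues $(x,t\pm)$ to $(y,t\mp)$ if it is a cross, and to $(y,t\pm)$ if it is a double bar. The resulting connected components are the \emph{loops}; an uncut pole is a loop by itself. Thus a loop $\gamma$ is either a closed curve made of finitely many arcs or a two-sided infinite chain of arcs. If $|\gamma|$ denotes the number of vertices it visits, then $\gamma$ is closed if and only if $|\gamma|<\infty$.

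For a subtree $S$ containing $r$, let $\gamma_S$ be the loop through $(r,0)$ when only the links on edges of $S$ are retained. Put
\[
b:=d^{-1/2}\quad\text{for }d\ge4,\qquad\qquad b:=0.65\quad\text{for }d=3 .
\]

\medskip
\begin{thrm}[Sharp phase transition]\label{thm:main}
For every $d\ge3$ and $u\in[0,1]$ there is a $\beta_c\in[1/d,b)$ such that
\begin{enumerate}[label=\textnormal{(\textit{\roman*})}]
\item $\P(|\gamma_T|=\infty)=0$ for all $\beta\le\beta_c$,
\item $\P(|\gamma_T|=\infty)>0$ for all $\beta>\beta_c$.
\end{enumerate}
\end{thrm}

The main theorem of \cite[Theorem 2.1]{BELR} asserts (\textit{i}), and asserts (\textit{ii}) for $\beta_c<\beta<\beta^*$ with some $\beta^*\ge d^{-1/2}$ that exceeds $\beta_c$. Theorem \ref{thm:main} is that statement with $\beta^*=\infty$. The second theorem of \cite{BELR} also follows quickly.

\medskip
\begin{thrm}[Expansion of the critical parameter]\label{thm:expansion}
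There are polynomials $\alpha_0,\alpha_1,\ldots$ such that, for every $K\ge0$ and $u\in[0,1]$,
\[
\beta_c=\sum_{i=0}^{K}\frac{\alpha_i(u)}{d^{\,i+1}}+\mathcal O(d^{-K-2})\qquad\text{as }d\to\infty .
\]
\end{thrm}

We do not reproduce the numerical output of \cite{BELR}, namely the explicit polynomials $\alpha_i$ and the finer bounds on $\beta_c$ (for instance $\beta_c<3^{-1/2}$ when $d=3$).

Throughout, we write $q(s):=(1+s)\e^{-s}$. Note that
\begin{equation}\label{eq:q}
1-q(s)=\int_0^s t\e^{-t}\dd t\le \frac{s^2}{2}.
\end{equation}

\section{The renewal structure}\label{sec:renewal}

In this section $\beta\le b$. A \emph{cluster} is a connected component of $T$ after all edges with fewer than two links have been removed. An edge is retained with probability $1-q(\beta)\le\beta^2/2<1/d$, so almost surely all clusters are finite.

Call a link \emph{single} if it is the only link on its edge. The loops obtained after erasing all single links are called \emph{reduced loops}. Each of them stays in one cluster and is therefore closed. A single link \emph{touches} two reduced loops, one at each of its ends. Consider the graph whose vertices are the reduced loops and whose edges are the single links. It is a forest, because a single link is the only connection between the two sides of its edge in $T$. Let $\gamma_0$ be the reduced loop through $(r,0)$, let $\mathcal G$ be its component in this forest, and let $M$ be its degree. Put $m(\beta):=\E(M)$.

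\medskip
\begin{lem}\label{lem:GW}
For $\beta\le b$, we have $\P(|\gamma_T|=\infty)>0$ if and only if $m(\beta)>1$.
\end{lem}

\begin{proof}
We first show that $\gamma_T$ is closed if and only if $\mathcal G$ is finite. A link inserted between two different closed loops fuses them into one closed loop. If $\mathcal G$ is finite, insert its edges one after another. The result is a closed loop that meets no further single link, so it is $\gamma_T$.

Conversely, let $\gamma_T$ be closed. It crosses each edge of $T$ an even number of times, so it passes twice through every single link that it uses. Erasing such a link splits it into two closed loops, one on each side of the edge. Repeating this, we cut $\gamma_T$ into finitely many reduced loops, one of which is $\gamma_0$. A single link touching any of them was used by $\gamma_T$, and so it joins two of them. Hence they exhaust $\mathcal G$.

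Now condition on the cluster $C$ of $r$ and on the links of all edges with an endpoint in $C$. This determines $\gamma_0$ and the $M$ single links touching it. These lead to the roots of $M$ disjoint copies of $T$, whose links are unaffected by the conditioning. By invariance under rotations of $\Tb$, the parts of $\mathcal G$ behind them are independent copies of $\mathcal G$. So $\mathcal G$ is a Galton--Watson tree with offspring variable $M$. Since $\P(M=0)>0$, it is infinite with positive probability if and only if $\E(M)>1$ \cite[Section I.5]{AthNey}.
\end{proof}

The dependence of $m$ on $\beta$ is governed by the function
\begin{equation}\label{eq:z}
z=z(\beta):=\beta\e^{-d\beta}(1+\beta)^{d-1},\qquad\text{for which}\qquad
\frac{\beta z'}{z}=\frac{1-d\beta^2}{1+\beta}.
\end{equation}

\medskip
\begin{lem}\label{lem:series}
There are constants $c_{k,j}\ge0$, depending only on $d$ and $u$, such that
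\begin{equation}\label{eq:series}
m(\beta)=dz+\sum_{k\ge2}\ \sum_{j\ge k-1}c_{k,j}\,z^k\beta^j\qquad\text{for }\beta\le b.
\end{equation}
\end{lem}

\begin{proof}
Fix a subtree $S\ni r$ with $k$ vertices, integers $n_f\ge2$ for its $k-1$ edges $f$, and one edge $e$ among the $(d-1)k+1$ edges leaving $S$. Put $j=\sum_f(n_f-1)\ge k-1$. The event that $C=S$, each $f$ carries $n_f$ links and $e$ carries one link has probability
\[
\beta\e^{-\beta}\,q(\beta)^{(d-1)k}\prod_f\frac{\beta^{n_f}\e^{-\beta}}{n_f!}=\frac{z^k\beta^j}{\prod_f n_f!}.
\]
On this event, whether the link on $e$ touches $\gamma_0$ is decided by the types of the links on $S$ and $e$ and by the order of their positions in $[0,\beta)$. Conditionally, this order is uniform, so the probability of touching does not depend on $\beta$. Now sum over $S$, $(n_f)$ and $e$. The trivial tree $S=\{r\}$ contributes $dz$.
\end{proof}

\medskip
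\begin{prop}\label{prop:window}
The set $I=\{\beta\in(0,b]:\P(|\gamma_T|=\infty)>0\}$ is either empty or of the form $(\beta_c,b]$ with $\beta_c\ge1/d$.
\end{prop}

\begin{proof}
If $\beta\le1/d$, then $d(1-\e^{-\beta})<1$. The edges with at least one link then form only finite components, so $\beta\notin I$. By Lemma \ref{lem:GW}, $I=\{m>1\}$. This set is open in $(0,b]$, because $m$ is a sum of nonnegative continuous functions. It remains to show that $\beta\in I$ implies $[\beta,b]\subseteq I$.

For $d\ge4$, every term of \eqref{eq:series} is nondecreasing on $(0,b]$ by \eqref{eq:z}, and we are done. For $d=3$, \eqref{eq:z} gives on $(0,0.65]$ the bounds
\[
\frac{\beta z'}{z}\ge-\frac{0.2675}{1.65}>-\frac16,
\qquad
3z\le3z(3^{-1/2})=\Big(2+\frac4{\sqrt3}\Big)\e^{-\sqrt3}<\frac{4.31}{5.4}<\frac45 .
\]
So $m>1$ is equivalent to $\sum_{k,j}c_{k,j}\,g_{k,j}>1$, where $g_{k,j}=z^k\beta^j/(1-3z)$. Each of these functions is nondecreasing, since for $k\ge2$ and $j\ge k-1$,
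\[
\frac{\beta g_{k,j}'}{g_{k,j}}=j+\Big(k+\frac{3z}{1-3z}\Big)\frac{\beta z'}{z}\ \ge\ k-1-\frac{k+4}{6}\ \ge\ 0 .\qedhere
\]
\end{proof}

\section{The time spent at the root}\label{sec:time}

In this section $\beta>0$ is arbitrary. The \emph{walk on $S$} starts at $(r,0)$ in the positive direction and follows $\gamma_S$ at unit speed, with instantaneous jumps over links. It visits no point twice before it has gone once around the loop. For finite $S$, let $\tau_S\le\beta$ be the length of the part of $\gamma_S$ on the pole of $r$.

We will use the following construction twice. Let $S$ be finite, let $y$ be a child of $r$ in $S$, and put $e=\{r,y\}$. Removing $e$ splits $S$ into a tree $S'\ni r$ and a tree $S_y\ni y$. Condition on the links in $S'$. Label each point of $\gamma_{S'}$ on the pole of $r$ by the time that the walk on $S'$ spends at $r$ before reaching it. Up to finitely many points, this is a length-preserving bijection onto $[0,\tau_{S'})$. Hence the labels of those links on $e$ that have an end on $\gamma_{S'}$ form a Poisson process $\Pi$ of rate one on $[0,\tau_{S'})$. Starting from $(r,0)$ in either direction, $\gamma_S$ follows $\gamma_{S'}$ until it meets one of these links.

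\medskip
\begin{lem}\label{lem:time}
If $S$ is finite and $r$ has $k$ children in $S$, then
\[
\P(\tau_S\ge s)\ge q(s)^k\qquad\text{for }0\le s\le\beta .
\]
\end{lem}

\begin{proof}
For $k=0$ we have $\tau_S=\beta$. For $k\ge1$, use the construction above and suppose that $\tau_{S'}\ge s$. The loop $\gamma_S$ contains all points with labels before the first point of $\Pi$, and all points with labels after the last one. So $\tau_S\ge s$ in each of two disjoint cases:
\begin{itemize}
\item $\Pi$ has no point in $[0,s]$;
\item the first point of $\Pi$ is some $v\le s$, and $\Pi$ has no point in the interval $(\tau_{S'}-(s-v),\tau_{S'})$, which lies to the right of $v$.
\end{itemize}
Together they have conditional probability $\e^{-s}+\int_0^s\e^{-v}\e^{-(s-v)}\dd v=q(s)$. Thus $\P(\tau_S\ge s)\ge q(s)\,\P(\tau_{S'}\ge s)$, and the claim follows by induction on $k$.
\end{proof}

In terms of $q$, the quantity in \eqref{eq:lambda} is $\lambda(\beta)=d\int_0^\beta\e^{-2v}q(v)^{d-1}\dd v$.

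\medskip
\begin{prop}\label{prop:infinite}
If $\lambda(\beta)>1$, then $\P(|\gamma_T|=\infty)>0$.
\end{prop}

\begin{proof}
Let $H_n$ be the time that the walk on $T$ spends at $r$ before it first reaches level $n$, with $H_n=\infty$ if it never does. This depends only on the links up to level $n$, and $H_n\le\beta$ whenever $H_n<\infty$. Therefore $a_n:=\E(\e^{-H_n})$ satisfies
\begin{equation}\label{eq:compare}
a_n\le\P(H_n<\infty)\le\e^{\beta}a_n .
\end{equation}
The sequence $(a_n)$ is nonincreasing. It is also positive, since the walk reaches level $n$ if the edges of one path to that level carry one link each and all other edges up to that level are empty. We claim that
\begin{equation}\label{eq:recursion}
a_{n+1}\ge\lambda(\beta)\,a_n-(d\beta\e^\beta)^2a_n^2\qquad\text{for }n\ge1.
\end{equation}
As $0<a_{n+1}\le a_n$, this gives $a_n\ge(\lambda(\beta)-1)/(d\beta\e^\beta)^2$ for all $n\geq1$. By \eqref{eq:compare}, the walk then reaches every level with positive probability.

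To prove \eqref{eq:recursion}, let $S$ be the tree $T$ cut off at level $n+1$ and consider the walk on $S$. For a child $y$ of $r$, let $V_y$ be the time spent at $r$ before the first jump to $y$. Let $A_y$ be the event that this jump takes place and that the walk then reaches level $n+1$ before returning to $r$. On $A_y$ we have $H_{n+1}\le V_y$. Hence
\begin{equation}\label{eq:bonf}
\e^{-H_{n+1}}\ \ge\ \max_y\,\e^{-V_y}\mathbf 1_{A_y}\ \ge\ \sum_y\e^{-V_y}\mathbf 1_{A_y}-\sum_{y\ne y'}\mathbf 1_{A_y\cap A_{y'}} .
\end{equation}

\emph{The first sum.} Fix $y$ and use the construction preceding Lemma \ref{lem:time}. Then $V_y$ is the first point of $\Pi$. Given the links in $S'$, it has density $\e^{-v}$ on $[0,\tau_{S'})$. Condition in addition on $V_y=v$ and on the type of the corresponding link. This fixes the point and the direction in which the walk enters the pole of $y$. The remaining links on $e$ form a Poisson process of rate one on the subset of $\Tb$ that has not been inspected, and the links in $S_y$ are independent of all this.

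From the entry point, start an auxiliary walk in the same direction that uses only the links in $S_y$. Let $H$ be the time it spends at $y$ before reaching level $n+1$. The model is invariant under rotations and reflections of $\Tb$, so $H$ has the law of $H_n$. Condition also on the links in $S_y$, and suppose that $H<\infty$. On its way to level $n+1$, the auxiliary walk covers a set of length $H$ on the pole of $y$ and does not come back to the entry point. With probability at least $\e^{-H}$, none of the remaining links on $e$ has an end in this set. In that case the walk on $S$ follows the auxiliary walk to level $n+1$, and $A_y$ occurs.

Averaging over the links in $S_y$, the conditional probability of $A_y$ is at least $a_n$. Since $r$ has $d-1$ children in $S'$, Lemma \ref{lem:time} yields
\[
\E\big(\e^{-V_y}\mathbf 1_{A_y}\big)\ \ge\ a_n\int_0^\beta\e^{-2v}\,\P(\tau_{S'}\ge v)\dd v\ \ge\ \frac{\lambda(\beta)}{d}\,a_n .
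\]

\emph{The second sum.} If $A_y$ occurs, then some link on $\{r,y\}$ has an end on a loop of $S_y$ that reaches level $n+1$. These larger events are independent for different $y$. An edge carries $\beta$ links on average, so each of them has probability at most $\beta\,\P(H_n<\infty)\le\beta\e^\beta a_n$. Thus $\P(A_y\cap A_{y'})\le(\beta\e^\beta a_n)^2$ for $y\neq y'$. Taking expectations in \eqref{eq:bonf} proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that $\lambda(b)>1$. Let $d\ge4$. By \eqref{eq:q} and Bernoulli's inequality, $q(v)^{d-1}\ge1-dv^2/2$ on $[0,b]$. Substituting $v=t/\sqrt d$, we get
\[
\lambda(b)\ge\sqrt d\int_0^1\e^{-2t/\sqrt d}\Big(1-\frac{t^2}2\Big)\dd t\ge\int_0^1\e^{-t}(2-t^2)\dd t=\frac3\e>1 .
\]
For $d=3$, integration gives $\lambda(\beta)=\frac3{32}\big(13-(8\beta^2+20\beta+13)\e^{-4\beta}\big)$. Since $\e^{2.6}>13$,
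\[
\lambda(0.65)>\frac3{32}\Big(13-\frac{29.38}{13}\Big)=\frac{32.22}{32}>1 .
\]
As $\lambda$ is increasing, Proposition \ref{prop:infinite} shows that $\P(|\gamma_T|=\infty)>0$ for all $\beta\ge b$. In particular, the set $I$ in Proposition \ref{prop:window} is not empty, so it equals $(\beta_c,b]$. This proves both assertions.
\end{proof}

\medskip
\begin{rem}[The binary tree]
For $d=2$ one has $\lambda(\beta)<8/9$ for all $\beta$. So the criterion gives no information in this case, which is also excluded in \cite{BELR}.
\end{rem}

\section{Expansion of the critical parameter}\label{sec:expansion}

Because the terms of \eqref{eq:series} are monotone, the tail of the series at $\beta_c$ can be bounded by comparison with its value at $b$.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Let $d$ be large, and put $h=1/d$ and $\alpha=d\beta_c$. Since $\lambda(2/d)\to2$ as $d\to\infty$, we have $\alpha\in[1,2]$. At $\beta=b$, a vertex has on average at most $1/2$ children in its cluster. Hence $m(b)\le d\,\E(|C|)\le2d$. The terms of \eqref{eq:series} are nondecreasing on $(0,b]$, so the series converges uniformly there. Thus $m$ is continuous and $m(\beta_c)=1$. Moreover, $z(\beta_c)\le z(b)$, so the terms with $j>J:=2K+4$ contribute at most
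\[
(\beta_c/b)^J\,m(b)\le2d\,(2/\sqrt d)^J=\mathcal O(h^{K+1})
\]
to $m(\beta_c)$.

Finitely many terms remain. In the proof of Lemma \ref{lem:series}, sort the trees $S$ by their shape as ordered rooted trees. A shape in which each vertex $x$ has $d_x$ children occurs $\prod_x\binom d{d_x}$ times, and $d-d_x$ edges leave it at $x$. The probabilities of touching are polynomials in $u$ that do not depend on $d$. As $\sum_x d_x=k-1$, it follows that $h^kc_{k,j}$ is a polynomial in $h$ and $u$. Also,
\[
z(\alpha h)/h=\alpha\e^{-\alpha}(1+\alpha h)^{1/h-1}
\]
extends to an analytic function of $(\alpha,h)$ near $[1,2]\times\{0\}$, which equals $\alpha$ at $h=0$. Every term of the double sum in \eqref{eq:series} carries the further factor $(\alpha h)^j$ with $j\ge1$. So the equation $m(\beta_c)=1$ takes the form
\begin{equation}\label{eq:fixed}
\alpha=1-h\,G(\alpha,h,u)+\mathcal O(h^{K+1}),
\end{equation}
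where $G$ is a polynomial in $u$ whose coefficients are analytic near $[1,2]\times\{0\}$.

In particular, $\alpha=1+\mathcal O(h)$. Suppose that $\alpha=\sum_{i<\ell}\alpha_i(u)h^i+\mathcal O(h^\ell)$ with polynomials $\alpha_i$, where $1\le\ell\le K$. Insert this on the right of \eqref{eq:fixed} and expand $G$ around $(\alpha,h)=(1,0)$. The result is an expansion of the same kind with error $\mathcal O(h^{\ell+1})$. After $K$ steps we obtain the claim. The coefficients do not depend on $K$, because asymptotic expansions are unique.
\end{proof}

\end{document}
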